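\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}

\begin{document}

\title[Minimally $k$-connected matroids]{Small cocircuits in minimally $k$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halin proved that every minimally $k$-connected graph has a vertex of degree $k$. Reid, Wu, and Zhou conjectured that every minimally $k$-connected matroid with more than $2k+1$ elements has a $k$-element cocircuit. We disprove this for every $k\ge 5$ and find what holds in its place: every circuit meets a cocircuit with at most $2k-3$ elements. This bound is exact for infinitely many $k$, and it is asymptotically best possible even for arbitrarily large matroids. We also show that, for binary matroids, the conjecture is true when $k$ is odd and false when $k$ is even and at least $8$.
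\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Halin \cite{halin} proved that every minimally $k$-connected graph has a vertex of degree $k$, and Mader \cite{mader} showed that every cycle of such a graph contains one. For matroids, cocircuits take the place of vertices. Murty \cite{murty} and Wong \cite{wong} proved the matroid form of Halin's theorem for $k=2$ and $k=3$, and Oxley \cite[Section~14.4]{ox1} asked whether it holds for larger $k$. Reid, Wu, and Zhou \cite{rwz} showed that it holds for $k=4$ apart from a single $9$-element matroid. They also found an exception with $2k+1$ elements for each $k\ge 5$, and they proposed that exceptions occur at no other size. Here we settle their conjecture and determine how large a smallest cocircuit can be.

For a matroid $M$ with ground set $E$ and rank function $r$, let $\lambda_M(X)=r(X)+r(E-X)-r(M)$. The matroid $M$ is {\it $k$-connected} if
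$$\lambda_M(X)\ge \min\{|X|,\,|E-X|,\,k-1\}\quad\text{for all } X\subseteq E.$$
We call an element $e$ of such a matroid {\it essential} if $M\ba e$ is not $k$-connected, and $M$ is {\it minimally $k$-connected} if all of its elements are essential. The {\it girth} and {\it cogirth} of $M$ are the sizes of a smallest circuit and a smallest cocircuit.

\begin{conjecture}[Reid, Wu, and Zhou \cite{rwz}]
\label{rwzconj}
If $M$ is a minimally $k$-connected matroid with at least $2k-2$ elements and no $k$-element cocircuit, then $|E(M)|=2k+1$.
\end{conjecture}

As far as we know, no upper bound on the cogirth has been available for $k\ge 5$. Our main result gives one, in the local form of Mader's theorem.

\begin{theorem}
\label{main}
Let $k\ge 3$, and let $M$ be a $k$-connected matroid with at least $2k-2$ elements. Every circuit of $M$ that consists of essential elements meets a cocircuit with at most $2k-3$ elements. In particular, if $M$ is minimally $k$-connected, then it has at least $r^*(M)/(2k-3)$ such cocircuits.
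\end{theorem}

For $k=3$, Lemos \cite{lemos} proved the stronger result that the circuit meets two triads. In contrast with the situation for graphs, $2k-3$ cannot in general be replaced by $k$, or by anything smaller than $2k-3$.

\begin{theorem}
\label{sharp}
\mbox{}
\begin{itemize}
\item[(i)] Conjecture~\ref{rwzconj} fails for every $k\ge 5$.
\item[(ii)] If $k\ge 4$ and $4k-7$ is a prime power, then there is a minimally $k$-connected matroid with $4k-7$ elements and cogirth $2k-3$.
\item[(iii)] There is a constant $c$ such that, for every $k\ge 14$, there are arbitrarily large minimally $k$-connected matroids with cogirth at least
$$\max\{k+1,\ 2k-c\sqrt{k\log k}\}.$$
\end{itemize}
\end{theorem}

For example, take the rank-$5$ paving matroid on $GF(13)$ whose dependent hyperplanes are the translates of the set of non-zero squares and the translates of the set of non-squares. It is minimally $5$-connected and has cogirth $7$. Part (iii) shows that the conjecture cannot be repaired by requiring the matroid to be large.

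Oxley and Walsh \cite{ow} studied the same question for vertical connectivity, and proved that every minimally vertically $4$-connected binary matroid with at least six elements has a $4$-element cocircuit. For binary matroids, we find that the answer depends on the parity of $k$.

\begin{theorem}
\label{binary}
\mbox{}
\begin{itemize}
\item[(i)] Let $k\ge 3$, and let $M$ be a minimally $k$-connected binary matroid with at least $2k-2$ elements. Then $M$ has cogirth $k$ if $k$ is odd, and has cogirth $k$ or $k+1$ if $k$ is even.
\item[(ii)] For every even $k\ge 8$, there is a minimally $k$-connected binary matroid with $3^{k/2}$ elements and cogirth $k+1$.
\end{itemize}
\end{theorem}

Our starting point is the method of Gershkoff and Oxley's splitter theorem for connected $2$-polymatroids \cite{go}. They take the two separations that prevent an element from being deleted or contracted, cross them, and use submodularity to control the four intersections. We do this with the separations that prevent the deletion of two elements of one circuit. Choosing the first separation to have a smallest possible side goes back to Halin and Mader. A second crossing argument verifies the connectivity of the matroids in Theorem~\ref{binary}(ii).

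Section~\ref{prelim} collects the tools we need, and Section~\ref{halinsec} contains the proof of Theorem~\ref{main}. The constructions for Theorem~\ref{sharp} appear in Section~\ref{sharpsec}, while Section~\ref{binsec} treats binary matroids.

\section{Preliminaries}
\label{prelim}

Undefined terms are as in \cite{oxbook}. Throughout, $k\ge 3$, and we drop the subscript from $\lambda_M$ when the matroid is clear. Submodularity of the rank function gives
\begin{equation}
\label{uncross}
\begin{split}
\lambda(X)+\lambda(Y)&\ge \lambda(X\cap Y)+\lambda(X\cup Y),\\
\lambda(X)+\lambda(Y)&\ge \lambda(X-Y)+\lambda(Y-X).
\end{split}
\end{equation}
We also use the following fact \cite[Section~8.2]{oxbook}.

\begin{lemma}
\label{girth}
A $k$-connected matroid with at least $2k-2$ elements has girth and cogirth at least $k$.
\end{lemma}

Let $(X,X')$ be a partition of $E(M)-e$. We call $X$ an {\it $e$-fragment} if $|X|,|X'|\ge k-1$ and $\lambda_{M\ba e}(X)\le k-2$. In that case, $X'$ is also an $e$-fragment.

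\begin{lemma}
\label{fragment}
Let $e$ be an essential element of a $k$-connected matroid $M$ with at least $2k-2$ elements. Then $M$ has an $e$-fragment. Moreover, if $X$ is an $e$-fragment and $X'=E(M)-(X\cup e)$, then
$$r(X)+r(X')=r(M)+k-2,$$
and $e$ lies in a cocircuit contained in $X\cup e$.
\end{lemma}

\begin{proof}
There is a partition $(X,X')$ of $E(M)-e$ with $\lambda_{M\ba e}(X)<\min\{|X|,|X'|,k-1\}$. If $|X|\le k-2$, then, by Lemma~\ref{girth}, $X$ is independent and $X\cup e$ is coindependent. Thus $\lambda_{M\ba e}(X)=|X|$, a contradiction. By symmetry, $X$ is an $e$-fragment.

Now let $X$ be any $e$-fragment. As $e$ is not a coloop, $r(X)+r(X')\le r(M)+k-2$. As $M$ is $k$-connected, $r(X)+r(X'\cup e)\ge r(M)+k-1$. Hence equality holds in both, and $e\notin \mathrm{cl}(X')$. The complement of a hyperplane that contains $X'$ and avoids $e$ is the required cocircuit.
\end{proof}

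In all of our examples, the elements are essential for the following reason.

\begin{lemma}
\label{essential}
Let $e$ be an element of a cocircuit $D$ of a matroid $M$. If $|D|\ge k$, $|E(M)-D|\ge k-1$, and $r(D-e)\le k-1$, then $M\ba e$ is not $k$-connected.
\end{lemma}

\begin{proof}
We have $\lambda_{M\ba e}(D-e)=r(D-e)+(r(M)-1)-r(M)\le k-2$.
\end{proof}

The next construction is due to Higgs \cite{higgs}.

\begin{lemma}
\label{higgslift}
Let $L$ and $N$ be matroids on the same set such that $r_L-r_N$ is non-decreasing. For each integer $j\ge 0$, the function $\min\{r_L,\,r_N+j\}$ is the rank function of a matroid.
\end{lemma}

\begin{proof}
Only submodularity needs checking, and only for sets $A$ and $B$ at which the minimum is attained by $r_L$ and $r_N+j$, respectively. Then
$$r_L(A)-r_L(A\cap B)\ge r_N(A)-r_N(A\cap B)\ge r_N(A\cup B)-r_N(B),$$
which suffices.
\end{proof}

Our last preliminary result will be applied twice in Section~\ref{binsec}. Its proof uses the two-dimensional case of the Griesmer bound for binary codes.

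\begin{lemma}
\label{griesmer}
Let $M$ be a binary matroid with girth and cogirth at least $k$. If $\lambda(X)\le k-2$ and $\lambda(X)<|X|<\lambda(X)+k$, then $|X|=k$, and $X$ is both a circuit and a cocircuit.
\end{lemma}

\begin{proof}
Let $\eta=|X|-r(X)$ and $\eta^*=|X|-r^*(X)$. Then
$$|X|=\lambda(X)+\eta+\eta^*\quad\text{and}\quad r(X)=\lambda(X)+\eta^*,$$
so $1\le \eta+\eta^*<k$.

Suppose $\eta\ge 2$. A basis of $X$ together with two further elements of $X$ contains exactly three non-empty members of the cycle space. Each has at least $k$ elements, and no element is in all three. Hence $r(X)+2\ge 3k/2$, so $\eta^*\ge k/2$. In particular, $\eta^*\ge 2$. Dually, $\eta^*\ge 2$ implies that $\eta\ge k/2$ and $\eta\ge 2$. Thus, if either of $\eta$ and $\eta^*$ exceeds one, then $\eta+\eta^*\ge k$, a contradiction.

As $X$ contains a circuit or a cocircuit, we now have $k\le |X|\le k-2+\eta+\eta^*\le k$. Therefore $|X|=k$ and $\eta=\eta^*=1$, and the lemma follows.
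\end{proof}

\section{A Halin Theorem for $k$-connected Matroids}
\label{halinsec}

Theorems~\ref{main} and \ref{binary}(i) both rest on the following bound on the size of a smallest fragment.

\begin{lemma}
\label{atom}
Let $M$ be a $k$-connected matroid with at least $2k-2$ elements, and let $C$ be a circuit of essential elements that meets no $k$-element cocircuit. Then, for some $e$ in $C$, there is an $e$-fragment with at most $2k-4$ elements.
\end{lemma}

\begin{proof}
Let $E=E(M)$. Choose $e$ in $C$ and an $e$-fragment $X$ so that $|X|$ is as small as possible, and let $X'=E-(X\cup e)$. By Lemma~\ref{fragment} and orthogonality, $X$ contains an element $f$ of $C$. Let $(Y,Y')$ be a partition of $E-f$ into two $f$-fragments, labelled so that $e\in Y'$. By the choice of $X$, every $e$-fragment and every $f$-fragment has at least $|X|$ elements.

Consider the four intersections
$$P=X\cap Y,\qquad P'=X\cap Y',\qquad Q=X'\cap Y,\qquad Q'=X'\cap Y'.$$
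Then
$$|X|=|P|+|P'|+1,\qquad |Y|=|P|+|Q|,\qquad |Y'|=|P'|+|Q'|+1.$$
By Lemma~\ref{fragment},
\begin{equation}
\label{total}
r(X)+r(X')+r(Y)+r(Y')=2r(M)+2k-4.
\end{equation}

\begin{sublemma}
\label{first}
$|P|\le k-2$.
\end{sublemma}

Apply submodularity in (\ref{total}) to the pairs $X,Y$ and $X',Y'$. Since $X\cup Y=E-(Q'\cup e)$ and $X'\cup Y'=E-(P\cup f)$, we obtain
$$\lambda_{M\ba f}(P)+\lambda_{M\ba e}(Q')\le 2k-4.$$
Suppose $|P|\ge k-1$. The set $P$ is too small to be an $f$-fragment, and its complement in $E-f$ contains $Y'$. Thus $\lambda_{M\ba f}(P)\ge k-1$. Hence $\lambda_{M\ba e}(Q')\le k-3$, so $\lambda_M(Q')\le k-2$. As $E-Q'$ contains $X$, the $k$-connectivity of $M$ gives $|Q'|\le k-2$. Then $|Y'|\le |P'|+k-1<|X|$. This contradiction proves \ref{first}.

\begin{sublemma}
\label{second}
$|P'|\le k-3$.
\end{sublemma}

This time, apply submodularity in (\ref{total}) to the pairs $X,Y'$ and $X',Y$. Since $X\cup Y'=E-Q$ and $X'\cup Y=E-(P'\cup\{e,f\})$, we obtain
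\begin{equation}
\label{other}
\big[r(P')+r(E-(P'\cup\{e,f\}))-r(M)\big]+\lambda_M(Q)\le 2k-4.
\end{equation}
Suppose $|P'|\ge k-2$. We show that the term in square brackets is at least $k-2$.

If $|P'|=k-2$, then $P'\cup\{e,f\}$ is a $k$-element set meeting $C$, so it is not a cocircuit. By Lemma~\ref{girth}, this set is coindependent and $P'$ is independent. The term therefore equals $k-2$. If $|P'|\ge k-1$, then $P'$ is too small to be an $e$-fragment, and its complement in $E-e$ contains $X'$. Hence $\lambda_{M\ba e}(P')\ge k-1$, and the term is at least $\lambda_{M\ba e}(P')-1\ge k-2$.

Now (\ref{other}) gives $\lambda_M(Q)\le k-2$. As $E-Q$ contains $X$, it follows that $|Q|\le k-2\le |P'|$. Then $|Y|\le |P|+|P'|<|X|$. This contradiction proves \ref{second}.

By \ref{first} and \ref{second}, $|X|\le (k-2)+(k-3)+1=2k-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a circuit of essential elements. As $k\le 2k-3$, we may assume that $C$ meets no $k$-element cocircuit. Take $e$ and an $e$-fragment $X$ as in Lemma~\ref{atom}. By Lemma~\ref{fragment}, $e$ lies in a cocircuit contained in $X\cup e$, and this cocircuit has at most $2k-3$ elements.

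When $M$ is minimally $k$-connected, the union of the cocircuits with at most $2k-3$ elements thus meets every circuit. Its complement is independent, so the union has at least $r^*(M)$ elements. The last assertion follows.
\end{proof}

\section{Sharpness}
\label{sharpsec}

Equality in \ref{first} and \ref{second} suggests looking for separations that cut each other into four nearly equal parts. The quadratic residues, as used in Paley's construction of Hadamard matrices, provide these.

\begin{proposition}
\label{paley}
Let $q$ be an odd prime power with $2k+1\le q\le 4k-7$. There is a minimally $k$-connected matroid with $q$ elements and cogirth $(q+1)/2$.
\end{proposition}

\begin{proof}
Let $E=GF(q)$, and let $\chi$ be the quadratic character, with $\chi(0)=0$. For $e$ in $E$ and $a$ in $\{1,-1\}$, let $H_e^a=\{x:\chi(x-e)=a\}$. Then $|H_e^a|=(q-1)/2\ge k$, and $H_e^1$ and $H_e^{-1}$ partition $E-e$. For distinct $e$ and $f$, the standard identities $\sum_x\chi(x)=0$ and $\sum_x\chi(x-e)\chi(x-f)=-1$ give
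\begin{align*}
4|H_e^a\cap H_f^b|&=\sum_{x\neq e,f}(1+a\chi(x-e))(1+b\chi(x-f))\\
&=q-2-a\chi(f-e)-b\chi(e-f)-ab\\
&\le q+1\le 4k-6.
\end{align*}
Thus any two of these sets share at most $k-2$ elements. Hence there is a rank-$k$ paving matroid $M$ on $E$ whose hyperplanes are the sets $H_e^a$ and the $(k-1)$-element sets contained in none of them \cite[Section~2.1]{oxbook}.

The largest hyperplanes have $(q-1)/2$ elements, so $M$ has cogirth $(q+1)/2$. Moreover, two hyperplanes cannot cover $E$. Thus, for every set $X$, one of $X$ and $E-X$ is spanning, and $\lambda(X)$ is the rank of the other. As $M$ is paving, it is $k$-connected. Finally, Lemma~\ref{essential}, applied to the cocircuit $H_e^1\cup e$, shows that each element $e$ is essential.
\end{proof}

The size of these matroids is bounded in terms of $k$. To obtain large examples, we lift a small matroid $N$ so that prescribed sets have rank $k-1$, and then join many copies of the lift. The lifting step is modelled on the elementary split matroids of B\'erczi, Kir\'aly, Schwarcz, Yamaguchi, and Yokoi \cite{split}.

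\begin{proposition}
\label{glue}
Let $N$ be a matroid on a set $Z$ with rank $d\ge 1$ and cogirth $g\ge k$. For each $e$ in $Z$, let $D_e$ be a cocircuit containing $e$, and let $X_e=D_e-e$. Suppose that
\begin{itemize}
\item[(i)] $|X_e\cap X_f|\le k-1-d$ for all distinct $e$ and $f$; and
\item[(ii)] $|X_e\cap H|\le k-1-d$ for all $e$ and all hyperplanes $H$ of $N$.
\end{itemize}
Then there are arbitrarily large minimally $k$-connected matroids with cogirth $g$.
\end{proposition}

\begin{proof}
For $A\subseteq Z$, let $h_e(A)=k-1+|A-X_e|$, and define
$$r_L(A)=\min\big\{|A|,\ r_N(A)+k-1,\ \min_{e\in Z}h_e(A)\big\}.$$

\begin{sublemma}
\label{ismatroid}
$r_L$ is the rank function of a matroid $L$ of rank $k-1+d$.
\end{sublemma}

Each function in the minimum is submodular and increases by $0$ or $1$ when an element is added. So $r_L$ has the second of these properties, and $r_L(\emptyset)=0$. We check the submodular inequality for sets $A$ and $B$. It holds if the same function attains the minimum at $A$ and at $B$. It also holds if $r_L(B)=|B|$, because $r_L(A\cup B)\le r_L(A)+|B-A|$, and if $r_L(B)=k-1+d$, because this is an upper bound on $r_L$. Up to symmetry, two cases remain, and in both $r_L(A)=h_e(A)$ for some $e$.

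Suppose $r_L(B)=h_f(B)$ with $f\neq e$. By (i),
$$|A\cap B|\le |X_e\cap X_f|+|A-X_e|+|B-X_f|\le r_L(A)+r_L(B)-(k-1+d).$$
Suppose instead that $r_L(B)=r_N(B)+k-1$ with $r_N(B)<d$. By (ii),
$$|A\cap B|\le |X_e\cap B|+|A-X_e|\le r_L(A)-d\le r_L(A)+r_L(B)-(k-1+d).$$
As $r_L(A\cap B)\le |A\cap B|$ and $r_L(A\cup B)\le k-1+d$, the inequality holds in both cases.

Each set $Z-X_e$ consists of a hyperplane of $N$ and an element outside that hyperplane, so it spans $N$ and has at least $d$ elements. Also, $|X_e|\ge k-1$. Therefore $r_L(Z)=k-1+d$, and \ref{ismatroid} holds.

\begin{sublemma}
\label{quotient}
The function $\varphi=r_L-r_N$ is non-decreasing.
\end{sublemma}

Suppose $r_N(A\cup x)>r_N(A)$. Then $A$ lies in a hyperplane of $N$. By (ii), $|(A\cup x)\cap X_e|\le k-1$, so $h_e(A\cup x)\ge |A\cup x|$ for all $e$. Hence $r_L(A\cup x)$ equals $|A|+1$ or $r_N(A)+k$. Both exceed $r_L(A)$, and \ref{quotient} follows.

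\begin{sublemma}
\label{local}
$r_L(A)+r_N(Z-A)-d\ge \min\{|A|,k-1\}$ for all $A\subseteq Z$.
\end{sublemma}

If $r_L(A)=|A|$, then the left-hand side is the rank of $A$ in $N^*$, and $N^*$ has girth at least $k$. If $r_L(A)=r_N(A)+k-1$, then the left-hand side is $\lambda_N(A)+k-1$. If $r_L(A)=h_e(A)$, then it is at least $k-1$, since $Z-X_e$ spans $N$ and so $r_N(Z-A)\ge d-|A-X_e|$. This proves \ref{local}.

Take any $t>|Z|$, and let $E$ be the disjoint union of $t$ copies of $Z$. For $A\subseteq E$, let $A_i$ be the subset of $Z$ corresponding to the part of $A$ in the $i$th copy, and let $\Phi(A)=\sum_i\varphi(A_i)$. Apply Lemma~\ref{higgslift} to the direct sums of $t$ copies of $L$ and of $t$ copies of $N$. By \ref{quotient}, we obtain a matroid $M$ on $E$ with
$$r(A)=\sum_{i=1}^t r_N(A_i)+\min\{\Phi(A),k-1\}.$$
As $\varphi(Z)=k-1$, we have $r(M)=td+k-1$.

\begin{sublemma}
\label{kconn}
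$M$ is $k$-connected.
\end{sublemma}

Let $(A,B)$ be a partition of $E$ with $\Phi(A)\le\Phi(B)$. If $\Phi(A)\ge k-1$, then $\lambda(A)=\sum_i\lambda_N(A_i)+k-1\ge k-1$. If $\Phi(B)<k-1$, then
$$\lambda(A)=\sum_i\big(r_L(A_i)+r_L(B_i)-d\big)-(k-1)\ge (t-1)(k-1)\ge k-1.$$
In the remaining case, \ref{local} gives
$$\lambda(A)=\sum_i\big(r_L(A_i)+r_N(B_i)-d\big)\ge\sum_i\min\{|A_i|,k-1\}\ge\min\{|A|,k-1\}.$$
Thus \ref{kconn} holds.

A set $A$ with $|A|\le |Z|$ avoids some copy of $Z$. Hence $\Phi(E-A)\ge k-1$, and so
$$r(M)-r(E-A)=\sum_i\big(d-r_N(Z-A_i)\big).$$
Therefore the cocircuits of $M$ with at most $|Z|$ elements are precisely the copies of the cocircuits of $N$. In particular, $M$ has cogirth $g$, and each copy of $D_e$ is a cocircuit of $M$. The corresponding copy of $X_e$ has rank at most $r_L(X_e)\le k-1$. By Lemma~\ref{essential}, every element of $M$ is essential.
\end{proof}

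\begin{proof}[Proof of Theorem~\ref{sharp}]
Part (ii) is Proposition~\ref{paley} with $q=4k-7$. For (i), we need an odd prime power $q$ with $2k+3\le q\le 4k-7$. Take $q=13$ for $k=5$, take $q=17$ for $k\in\{6,7\}$, and take $q=25$ for $8\le k\le 11$. For $k\ge 12$, apply, with $x=2k+2$, Nagura's theorem \cite{nagura} that there is a prime strictly between $x$ and $6x/5$ whenever $x\ge 25$.

For (iii), it suffices to supply matroids $N$ for Proposition~\ref{glue} with $g>k$ for all $k\ge 14$, and with $g\ge 2k-O(\sqrt{k\log k})$ for all large $k$.

Suppose $k\ge 17$. Let $Z=\mathbb{Z}_n$ with $n=k+6\ge 23$, and let $T=\{-3,-2,1,6,8\}$. The differences between distinct members of $T$ are $\pm1,\dots,\pm5$ and $\pm7,\dots,\pm11$, each occurring once, and these are distinct modulo $n$. Thus two translates of $T$ share at most one element. Let $N$ be the simple rank-$3$ matroid whose lines with more than two points are these translates. Its cogirth is $n-5=k+1$. Let $D_e=Z-(T+e)$, so that $X_e$ is the complement of $(T\cup\{0\})+e$. Adjoining $0$ to $T$ creates the differences $\pm1,\pm2,\pm3,\pm6,\pm8$, once each. Hence two translates of $T\cup\{0\}$ share at most two elements, and $|X_e\cap X_f|\le n-10=k-4$. Also, every hyperplane has at most $5\le k-4$ elements. So Proposition~\ref{glue} applies.

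For $k=16$, use the same construction with $n=21$ and $T=\{1,4,14,16\}$. Now every non-zero residue occurs exactly once as a difference in $T\cup\{0\}$. Hence $|X_e\cap X_f|\le 21-9=k-4$, and the cogirth is $17$.

For $k\in\{14,15\}$, let $N=PG(4,2)$, so $d=5$ and $g=16$. The bipartite graph of incidences between points and cocircuits is regular and so has a perfect matching. Thus the cocircuits $D_e$ can be chosen to be distinct. A cocircuit meets each other cocircuit, and each hyperplane, in at most $8\le k-1-d$ elements, as required.

Finally, let $n$ be large, let $d=\lceil\log_2 n\rceil+1$, and let $\varepsilon=\sqrt{n\ln n}$. Let $N$ be represented by $n$ independent uniformly random vectors of $GF(2)^d$. The {\it support} of a linear functional is the set of elements of $N$ on which it is non-zero. By Hoeffding's inequality, the size of the support of a given non-zero functional differs from $n/2$ by more than $\varepsilon$ with probability at most $2n^{-2}$. There are fewer than $4n$ functionals, and $N$ has a loop with probability at most $1/2$. So we can fix a loopless $N$ in which the support of every non-zero functional has size within $\varepsilon$ of $n/2$. In particular, $r(N)=d$.

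If $D$ and $D'$ are the supports of distinct non-zero functionals, then their symmetric difference is the support of a third. Hence $|D\cap D'|$ and $|D-D'|$ are within $3\varepsilon/2$ of $n/4$. No one of these supports contains another, so they are precisely the cocircuits of $N$. Each element lies in $2^{d-1}\ge n$ of them, so the cocircuits $D_e$ can be chosen to be distinct. Conditions (i) and (ii) of Proposition~\ref{glue} now hold provided that
$$n/4+3\varepsilon/2\le k-1-d.$$
For large $k$, the greatest such $n$ is $4k-O(\sqrt{k\log k})$. Then $g\ge n/2-\varepsilon=2k-O(\sqrt{k\log k})$, which exceeds $k$.
\end{proof}

The argument given for $PG(4,2)$ applies to $PG(d-1,2)$ whenever $d\ge 5$ and $k=2^{d-2}+d+1$. For these $k$, there are arbitrarily large examples with cogirth $2k-2d-2$, which is within $O(\log k)$ of the bound in Theorem~\ref{main}. We have not decided whether the counterexamples to Conjecture~\ref{rwzconj} can be arbitrarily large when $5\le k\le 13$.

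\section{Binary Matroids}
\label{binsec}

In a binary matroid, a fragment as small as the one in Lemma~\ref{atom} has only one possible form.

\begin{proof}[Proof of Theorem~\ref{binary}(i)]
By Lemma~\ref{girth}, $M$ has girth and cogirth at least $k$. Suppose that it has no $k$-element cocircuit. Applying Lemma~\ref{atom} to any circuit gives an element $e$ and an $e$-fragment $X$ with $k-1\le |X|\le 2k-4$. The matroid $M\ba e$ has girth and cogirth at least $k$, and $\lambda_{M\ba e}(X)=k-2$. By Lemma~\ref{griesmer}, $X$ is a $k$-element circuit and cocircuit of $M\ba e$. In a binary matroid, a circuit and a cocircuit meet in an even number of elements, so $k$ is even. As $X$ is not a cocircuit of $M$, the set $X\cup e$ is one. Hence $M$ has cogirth $k+1$.
\end{proof}

This proof tells us what to look for when $k$ is even, namely a $k$-regular graph in which the open neighbourhoods are circuits and the closed neighbourhoods are cocircuits. Let $G_m$ be the Hamming graph on $\{0,1,2\}^m$, in which two vertices are adjacent when they differ in exactly one coordinate. Let $A_m$ be its adjacency matrix over $GF(2)$. We identify sets of vertices with their incidence vectors.

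Since $A_1^2=A_1$, the matrix $A_m$ is a sum of $m$ commuting idempotent matrices. In characteristic two, this gives $A_m^2=A_m$. Let
$$\mathcal{C}_m=\operatorname{im}A_m=\ker(A_m+I)\quad\text{and}\quad \mathcal{D}_m=\operatorname{im}(A_m+I)=\ker A_m.$$
As $A_m$ is symmetric, $\mathcal{D}_m=\mathcal{C}_m^{\perp}$. Let $M_m$ be the binary matroid on $V(G_m)$ with cycle space $\mathcal{C}_m$ and cocycle space $\mathcal{D}_m$. These spaces are spanned by the open and the closed neighbourhoods, which have sizes $2m$ and $2m+1$. Every automorphism of $G_m$ is an automorphism of $M_m$.

\begin{lemma}
\label{hamgirth}
For $m\ge 4$, the matroid $M_m$ has girth $2m$ and cogirth $2m+1$.
\end{lemma}

\begin{proof}
Let $c_m$ and $d_m$ be the least sizes of non-zero members of $\mathcal{C}_m$ and $\mathcal{D}_m$. Then $c_m\le 2m$ and $d_m\le 2m+1$. Moreover, $c_m$ is even, since $\mathcal{C}_m$ is spanned by sets of even size. We show that, for $m\ge 2$,
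\begin{equation}
\label{recur}
\begin{split}
c_m&\ge\min\{2m,\ c_{m-1}+4,\ 3d_{m-1}/2\},\\
d_m&\ge\min\{2m+1,\ d_{m-1}+4,\ 3c_{m-1}/2\}.
\end{split}
\end{equation}

Split a non-zero vector $x$ as $(x_1,x_2,x_3)$ according to the last coordinate of the vertices, and let $\sigma=x_1+x_2+x_3$. The $i$th part of $A_mx$ is $A_{m-1}x_i+x_i+\sigma$. If $x\in\mathcal{C}_m$, let $T=A_{m-1}$; and if $x\in\mathcal{D}_m$, let $T=A_{m-1}+I$. In both cases, $Tx_i=\sigma$ for all $i$. Let $u$ and $v$ be the least sizes of non-zero vectors in the image and the kernel of $T$. Thus $(u,v)$ is $(c_{m-1},d_{m-1})$ in the first case and is $(d_{m-1},c_{m-1})$ in the second.

If $x_1$, $x_2$, and $x_3$ are distinct, then their pairwise sums are non-zero members of $\ker T$, so $2|x|\ge 3v$. Otherwise, we may assume that $x_1=x_2$. Then $x_3=\sigma=Tx_1$, so $x_1\neq 0$ and $|x|=2|x_1|+|Tx_1|$. If $|x_1|=1$, then $|x|$ is $2m$ in the first case and is $2m+1$ in the second. If $Tx_1=0$, then $|x|\ge 2v$. If $|x_1|\ge 2$ and $Tx_1\neq 0$, then $|x|\ge u+4$. This proves (\ref{recur}).

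Starting from $(c_1,d_1)=(2,3)$, and using that $c_3$ is even, we obtain the lower bounds $(4,3)$, $(6,6)$, and $(8,9)$ on $(c_m,d_m)$ for $m=2$, $3$, and $4$. For $m\ge 5$, the lemma follows from (\ref{recur}) by induction.
\end{proof}

To establish the connectivity of $M_m$, we cross a smallest separation with its image under an automorphism. This is how Watkins \cite{watkins} studied the connectivity of transitive graphs.

\begin{lemma}
\label{hamconn}
For $m\ge 4$, the matroid $M_m$ is $2m$-connected.
\end{lemma}

\begin{proof}
Let $k=2m$ and $E=E(M_m)$. Assume the lemma fails. Among the sets $X$ with $\lambda(X)<\min\{|X|,|E-X|,k-1\}$, choose one with $\lambda(X)$ least and, subject to this, with $|X|$ least. Let $j=\lambda(X)$. Then $j\le k-2$ and $j<|X|\le |E|/2$. As $X$ contains a circuit or a cocircuit, $|X|\ge k$. The choice of $X$ gives the following.

\begin{sublemma}
\label{choice}
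If $|W|>j$ and $|E-W|>j$, then $\lambda(W)\ge j$. If, in addition, $|W|<|X|$, then $\lambda(W)>j$.
\end{sublemma}

Next we find a second separation that crosses the first.

\begin{sublemma}
\label{cross}
Some automorphism of $G_m$ maps $X$ to a set $Y$ with $Y\neq X$ and $X\cap Y\neq\emptyset$.
\end{sublemma}

Suppose not. Then an automorphism that maps some element of $X$ into $X$ fixes $X$. Let $u$ and $v$ be distinct elements of $X$, differing in coordinate $i$, say. Interchanging the two symbols other than $u_i$ in that coordinate fixes $u$ and moves $v$ to a neighbour of $v$. Thus $X$ contains two adjacent vertices. The automorphisms of $G_m$ act transitively on the ordered pairs of adjacent vertices, so $X$ contains every neighbour of each of its elements. Hence $X=E$. This contradiction proves \ref{cross}.

Take $Y$ as in \ref{cross}. Then $\lambda(Y)=j$ and $|Y|=|X|\le |E|/2$, so
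$$|E-(X\cup Y)|\ge |X\cap Y|\quad\text{and}\quad |Y-X|=|X-Y|.$$
If $|X\cap Y|>j$, then \ref{choice} gives $\lambda(X\cap Y)>j$ and $\lambda(X\cup Y)\ge j$. If $|X-Y|>j$, then it gives $\lambda(X-Y)>j$ and $\lambda(Y-X)>j$. Each of these contradicts (\ref{uncross}). Therefore $|X|\le 2j<j+k$. By Lemma~\ref{griesmer}, $X$ is a $k$-element cocircuit, contrary to Lemma~\ref{hamgirth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}(ii)]
Let $k=2m$ with $m\ge 4$. By Lemmas~\ref{hamgirth} and \ref{hamconn}, $M_m$ is $k$-connected and has cogirth $k+1$. For a vertex $e$, its closed neighbourhood $D$ is a smallest non-zero member of $\mathcal{D}_m$ and so is a cocircuit. Likewise, $D-e$ is a $k$-element circuit, so $r(D-e)=k-1$. As $3^m-(k+1)\ge k-1$, Lemma~\ref{essential} shows that $e$ is essential.
\end{proof}

By Lemma~\ref{girth}, both sides of the separation in Lemma~\ref{essential} have rank at least $k-1$ in each of our examples. These matroids are therefore also minimally vertically $k$-connected. In particular, the theorem of Oxley and Walsh for binary matroids does not extend to any even $k\ge 8$. For binary matroids, $k=6$ is the one value for which Conjecture~\ref{rwzconj} remains undecided.

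\begin{thebibliography}{99}

\bibitem{split}
K. B\'erczi, T. Kir\'aly, T. Schwarcz, Y. Yamaguchi, and Y. Yokoi, Hypergraph characterization of split matroids, {\it J. Combin. Theory Ser. A} {\bf 194} (2023), 105697.

\bibitem{go}
Z. Gershkoff and J. Oxley, A note on the connectivity of $2$-polymatroid minors, arXiv preprint, 2019.

\bibitem{halin}
R. Halin, A theorem on $n$-connected graphs, {\it J. Combin. Theory} {\bf 7} (1969), 150--154.

\bibitem{higgs}
D. A. Higgs, Strong maps of geometries, {\it J. Combin. Theory} {\bf 5} (1968), 185--191.

\bibitem{lemos}
M. Lemos, On $3$-connected matroids, {\it Discrete Math.} {\bf 73} (1989), 273--283.

\bibitem{mader}
W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, {\it Arch. Math.} {\bf 23} (1972), 219--224.

\bibitem{murty}
U. S. R. Murty, Extremal critically connected matroids, {\it Discrete Math.} {\bf 8} (1974), 49--58.

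\bibitem{nagura}
J. Nagura, On the interval containing at least one prime number, {\it Proc. Japan Acad.} {\bf 28} (1952), 177--181.

\bibitem{ox1}
J. Oxley, {\it Matroid Theory}, Oxford University Press, New York, 1992.

\bibitem{oxbook}
J. Oxley, {\it Matroid Theory}, Second edition, Oxford University Press, New York, 2011.

\bibitem{ow}
J. Oxley and Z. Walsh, Small cocircuits in minimally vertically $4$-connected matroids, arXiv preprint.

\bibitem{rwz}
T. J. Reid, H. Wu, and X. Zhou, On minimally $k$-connected matroids, {\it J. Combin. Theory Ser. B} {\bf 98} (2008), 1311--1324.

\bibitem{watkins}
M. E. Watkins, Connectivity of transitive graphs, {\it J. Combin. Theory} {\bf 8} (1970), 23--29.

\bibitem{wong}
P.-K. Wong, On certain $n$-connected matroids, {\it J. Reine Angew. Math.} {\bf 299/300} (1978), 1--6.

\end{thebibliography}

\end{document}
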